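\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\catD}{\mathcal{D}}
\newcommand{\Fun}{\mathcal{O}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\Oev}{\mathsf{O}^{\mathrm{ev}}}
\newcommand{\Ood}{\mathsf{O}^{\mathrm{odd}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Universal Properties for Classical Interpolation Categories:\\
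symplectic, orthogonal, and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The permutation representations of a family of finite groups can often be
interpolated to a tensor category in which the rank is a free parameter. For the
symmetric groups and the finite general linear groups, these categories have
presentations by generators and equations, and so one knows all tensor functors
out of them. We give such presentations for the remaining classical families:
symplectic, unitary and orthogonal groups over any finite field. They hold for
every value of the parameter, and over every coefficient field whose
characteristic is not the defining one. In the defining characteristic we show
that no finite presentation exists. As an application, one further equation
presents the permutation representations of an individual finite classical group.
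\end{abstract}

\section{Introduction}

A tensor category is much easier to use once it is known to be freely generated
by some algebraic structure. To build a functor out of it, one need only exhibit
that structure in the target and check its axioms. The alternative is to specify
the functor on every hom-space and compare infinitely many structure constants.

The model example is Deligne's category $\mathrm{Rep}(S_t)$~\cite{Del}. Its
morphisms are linear combinations of partitions, and it interpolates the
representations of the symmetric groups. Deligne showed that it is freely
generated by a special commutative Frobenius algebra of dimension $t$. Such an
algebra behaves like the algebra of functions on a set with $t$ elements.

Knop~\cite{Knop} replaced partitions by the relations of a regular category.
Linear relations over $\Fq$ give an interpolation of the groups
$\mathrm{GL}_n(\Fq)$. Entova-Aizenbud and Heidersdorf~\cite{EAH} then found the
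universal property of this category: the set with $t$ elements acquires the
structure of an $\Fq$-vector space. Their axioms are close to the theory of
interacting Hopf algebras, which presents linear relations~\cite{BSZ}.

The other finite classical groups also have interpolation categories. Harman and
Snowden~\cite{HS25} describe them through their theory of measures on
oligomorphic groups~\cite{HS22}; see also Kriz~\cite{Kriz} for the symplectic
case. As far as we know, no presentation of these categories has been given. The
picture is thus as follows.
\[
\begin{array}{l|l|l}
\text{groups} & \text{basic morphisms} & \text{generating structure}\\ \hline
S_n & \text{partitions} & \text{a finite set}\\
\mathrm{GL}_n(\Fq) & \text{linear relations} & \text{a finite vector space}\\
\mathrm{Sp}_{2n}(\Fq),\ \mathrm{U}_n(\Fq),\ \mathrm{O}_n(\Fq) &
\text{quotients of } F^m \text{ with a form} & \text{?}
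\end{array}
\]
Here $F$ is $\Fq$, or $\mathbb{F}_{q^2}$ for the unitary groups. The last row
brings a new difficulty. To compose two morphisms one must count the vectors of
given length which have prescribed products with arbitrarily many other vectors.
Each such count is an equation of the category, and there is no evident reason
why finitely many of them should imply the rest. Indeed, for some coefficient
fields they do not.

In this paper we complete the table. The missing structure is a vector space with
a form, subject to one equation for nondegeneracy and to equations fixing the
number of vectors of each length. We show that
\begin{itemize}
\item this structure freely generates the interpolation category, for all three
kinds of group, all $q$ and all parameters, whenever $q$ is invertible in the
coefficient field;
\item the numbers of vectors of each length are forced to be those of one of the
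interpolation categories;
\item one further equation presents the permutation representations of a single
finite classical group (in the orthogonal case we need $2$ to be invertible);
\item when $q$ vanishes in the coefficient field, there is no finite presentation.
\end{itemize}

The categories themselves, and the fact that their structure constants are
polynomial, are not new. We rederive what we need, because we must know that the
counting formulas follow from the axioms. Two tools are borrowed. The first is
the practice of treating a Frobenius algebra as a set and its idempotents as
subsets~\cite{Del,HS22}. The second is the elimination of a variable by a Gauss
sum. This is classical, and in related settings it underlies normal forms for
stabiliser diagrams~\cite{Backens,BCC} and the description of the commutant of
the Clifford group~\cite{GNW}.

\subsection*{Synopsis}
Section~\ref{sec:formed} defines formed objects and the interpolation categories.
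Section~\ref{sec:main} states the universal property (Theorem~\ref{thm:main}) and
draws its consequences, among them the presentation for a finite group
(Theorem~\ref{thm:finite}). Section~\ref{sec:examples} gives examples and
non-examples, including the failure in the defining characteristic
(Proposition~\ref{prop:charp}). Section~\ref{sec:conclusion} lists some open
directions. Appendix~\ref{app:main} proves Theorem~\ref{thm:main}, and
Appendix~\ref{app:finite} proves Theorem~\ref{thm:finite}.

\subsection*{Conventions}
Throughout, $q$ is a power of a prime $p$, and $k$ is a field of coefficients. A
\emph{tensor category} is a $k$-linear strict symmetric monoidal category, with
unit $\unit$. We do not assume that it is additive or rigid. \emph{Tensor
functors} are $k$-linear, symmetric and strict. A \emph{linear prop} is a tensor
category whose objects are the natural numbers, with $m\otimes n=m+n$. For a list
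$v$ of $n$ vectors or variables and $u\in F^n$, we write $u\cdot v=\sum_i u_iv_i$.

\section{Formed objects}\label{sec:formed}

We first recall the finite geometries in question, in a notation that covers all
of them. We then internalise them in a tensor category, and finally construct the
interpolation categories.

\subsection{Forms}
Fix one row of the following table. It specifies a finite field $F$ with an
involution, a subgroup $\Lambda\subseteq F$, and additive maps
$T\colon F\to\Lambda$ and $\iota\colon\Lambda\to F$.
\[
\begin{array}{l|ccccc}
 & F & \bar\lambda & \Lambda & T(\lambda) & \iota(c)\\ \hline
\Sp & \Fq & \lambda & 0 & 0 & 0\\
\Un & \mathbb{F}_{q^2} & \lambda^q & \Fq & \lambda+\bar\lambda & c\\
\Or & \Fq & \lambda & \Fq & \lambda & 2c
\end{array}
\]

\begin{defn}
A \textbf{form} on a finite $F$-vector space $W$ consists of functions
$b\colon W\times W\to F$ and $Q\colon W\to\Lambda$ such that
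\begin{equation}\tag{F}\label{eq:F}
\begin{aligned}
b(x,y+y')&=b(x,y)+b(x,y'), & b(x,\lambda y)&=\lambda\, b(x,y),\\
b(y,x)&=\pm\overline{b(x,y)}, & b(x,x)&=\iota\, Q(x),\\
Q(x+y)&=Q(x)+Q(y)+T\,b(x,y), & Q(\lambda x)&=\bar\lambda\lambda\, Q(x).
\end{aligned}
\end{equation}
The sign is negative for $\Sp$ and positive otherwise. The form is
\textbf{nondegenerate} if $b$ has zero radical.
\end{defn}

These are the alternating, hermitian and quadratic forms. We divide the
nondegenerate spaces into four \textbf{series}: $\Sp$, $\Un$, and the orthogonal
spaces $\Oev$ and $\Ood$ of even and odd dimension. The last series exists only
for odd $q$. In a nondegenerate space $V$ of dimension $N$, the number of vectors
with $Q(x)=c$ is $m_c(s(V))$, as in the next table
(see~\cite[\S6.2]{LN} and~\cite{Taylor}). We put $t=\sum_{c\in\Lambda} m_c$.
\begin{equation}\label{eq:table}
\begin{array}{l|lll}
 & s(V) & m_c(s) & t(s)\\ \hline
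\Sp & q^{N} & s & s\\
\Un & (-q)^{N} & (s^2-s)/q+\delta_{c,0}\,s & s^2\\
\Oev & \pm q^{N/2} & (s^2-s)/q+\delta_{c,0}\,s & s^2\\
\Ood & \pm q^{(N-1)/2} & s^2+\chi(c)\,s & qs^2
\end{array}
\end{equation}
Here $\chi$ is the quadratic character, with $\chi(0)=0$. The sign of $s(V)$
distinguishes the two orthogonal spaces of a given positive dimension. In $\Oev$
it is positive for the hyperbolic space.

We use three more standard facts~\cite{Taylor}. In $\Sp$ and $\Un$ a
nondegenerate space is determined by its dimension. Every space with a form
embeds in all nondegenerate spaces of sufficiently large dimension. Finally,
Witt's theorem says that every isometry between subspaces of a nondegenerate
space extends to the whole space.

\subsection{Functions on a Frobenius algebra}\label{sec:functions}
Let $(X,\nabla,\eta,\Delta,\varepsilon)$ be a special commutative Frobenius
algebra in a tensor category. Thus $(\nabla,\eta)$ is a commutative algebra and
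$(\Delta,\varepsilon)$ is a cocommutative coalgebra, they obey the Frobenius law,
and $\nabla\Delta=\id$. The example to keep in mind is the algebra $k^V$ of
functions on a finite set, where $\varepsilon$ sums a function over $V$.

A \textbf{function of $n$ variables} is an element of the commutative $k$-algebra
$\Fun_n=\mathrm{Hom}(\unit,X^{\otimes n})$. We name the tensor factors by
variables. We write $\sum_x f$ for the result of applying $\varepsilon$ to the
factor $x$, and $[x=y]$ for $\Delta\eta\in\Fun_2$.

Commutative algebras, with their homomorphisms reversed, form a category with
finite products given by $\otimes$. A \textbf{linear structure} on $X$ makes it
an $F$-vector space object there. It consists of homomorphisms
$X\to X\otimes X$, $X\to\unit$ and $X\to X$, for addition, zero and each scalar,
subject to the finitely many vector space laws. Every $n\times m$ matrix $A$ over
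$F$ then gives a homomorphism $A^*\colon X^{\otimes n}\to X^{\otimes m}$,
functorially in $A$. We write $f(Av)$ for $A^*f$. So we may substitute linear
combinations of variables into a function. Repeating a variable, adding a dummy
variable and permuting variables are special cases. We put $\delta(x)=[x=0]$.

The following rules are immediate from the axioms.
\begin{itemize}
\item[(S1)] $\sum_x$ commutes with $\sum_y$, with substitution in the other
variables, and with multiplication by functions of the other variables.
\item[(S2)] $[x=x]=1$, \ $[x=y]=[y=x]$, \ $\sum_x[x=y]=1$, \ and
$[x=y]f(x,v)=[x=y]f(y,v)$.
\end{itemize}
The last equation is the Frobenius law. It implies that $[x=y]$ is idempotent.

The morphisms $\Delta\eta$ and $\varepsilon\nabla$ make $X$ self-dual. Hence
morphisms $h\colon X^{\otimes m}\to X^{\otimes n}$ correspond bijectively to their
\textbf{kernels} $K_h(y,x)\in\Fun_{n+m}$, obtained by applying $h$ to the
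variables $x'$ in $\prod_i[x'_i=x_i]$. As for matrices,
\begin{equation}\label{eq:kernels}
K_{h'h}(z,x)=\sum_yK_{h'}(z,y)K_h(y,x),\qquad K_{h\otimes h'}=K_hK_{h'},\qquad
K_{A^*}(y,x)=[x=Ay].
\end{equation}
An equality of lists stands for the product of the equalities of their entries.
The kernels of $\Delta$ and $\varepsilon$ are $[y_1=x][y_2=x]$ and $1$.

For a finite set $S$, an \textbf{$S$-valued function} $f$ of $n$ variables is a
family of orthogonal idempotents $[f=a]\in\Fun_n$, $a\in S$, with sum $1$.
Operations on values are extended pointwise. For instance
$[f+g=c]=\sum_{a+a'=c}[f=a][g=a']$, and a map $\varphi\colon S\to k$ gives
$\varphi(f)=\sum_a\varphi(a)[f=a]\in\Fun_n$.

\begin{defn}\label{def:formed}
Suppose that $p\neq0$ in $k$. Fix a series and $s\in k$, and abbreviate
$m_c=m_c(s)$ and $t=t(s)$. A \textbf{formed object with parameter $s$} is a
special commutative Frobenius algebra $X$ with a linear structure, an $F$-valued
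function $b(x,y)$ and a $\Lambda$-valued function $Q(x)$, which
satisfy~\eqref{eq:F} and
\begin{align}
\sum_x\,[b(y,x)=1]&=\frac{t}{|F|}\,\bigl(1-\delta(y)\bigr),\tag{N}\label{eq:N}\\
\sum_x\,[Q(x)=c]&=m_c\qquad(c\in\Lambda).\tag{C}\label{eq:C}
\end{align}
\end{defn}

Summing~\eqref{eq:C} over $c$ gives $\sum_x1=t$, so $X$ has dimension $t$.

\begin{example}\label{ex:finite}
If $V$ is a nondegenerate space, then $k^V$ is a formed object with parameter
$s(V)$. Equation~\eqref{eq:N} says that for $y\ne0$ the functional $b(y,-)$ takes
the value $1$ on $|V|/|F|$ vectors. We write $\Perm(V)$ for the linear prop whose
morphisms $m\to n$ are the linear maps $k^{V^m}\to k^{V^n}$ commuting with the
isometry group of $V$.
\end{example}

\subsection{The interpolation categories}

\begin{defn}
An \textbf{$n$-pattern} is an isomorphism class of spaces $W$ with a form,
possibly degenerate, and a spanning list $(w_1,\dots,w_n)$.
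\end{defn}

There are finitely many $n$-patterns. Any list of vectors in a space with a form
has a pattern, and a pattern restricts to any sublist. By Witt's theorem, the
orbits of the isometry group of a nondegenerate $V$ on $V^n$ are indexed by the
$n$-patterns that occur in $V$. All $n$-patterns occur once $\dim V$ is large.

Let $\sigma$ be the pattern of a list $(w_1,\dots,w_n,w)$, and let $W$ be the span
of $w_1,\dots,w_n$. We attach to $\sigma$ a polynomial $n_\sigma$ in the ring
$R=\Z[1/p][s]$. If $w\in W$, put $n_\sigma=1$. Otherwise put
$n_\sigma=\nu_\sigma-z_\sigma$, where
\begin{equation}\label{eq:nu}
\begin{aligned}
\nu_\sigma&=\frac1{|W|}\left(\frac{t}{|\Lambda|}+
 \sum_{y\in W}\Bigl(m_{Q(w+y)}-\frac{t}{|\Lambda|}\Bigr)\right),\\
z_\sigma&=\#\{\,y\in W \mid Q(y)=Q(w)\text{ and }b(y',y)=b(y',w)
 \text{ for all }y'\in W\,\}.
\end{aligned}
\end{equation}
Lemma~\ref{lem:sum} will show that $n_\sigma(s(V))$ counts the ways of choosing
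the last vector in $V$, once the others have been chosen.

\begin{defn}\label{def:int}
Let $\Int(m,n)$ be the free $R$-module on the $(n+m)$-patterns, whose entries we
name $(y,x)$. For patterns $\sigma(z,y)$ and $\tau(y,x)$, define
\[
\sigma\circ\tau=\sum_\rho n^y_\rho\;\rho|_{(z,x)}.
\]
The sum is over the patterns $\rho(z,x,y)$ which restrict to $\sigma$ and $\tau$.
The coefficient $n^y_\rho$ is the product of the polynomials $n_{(-)}$ met while
deleting the entries of $y$ one at a time, starting from the last. The tensor
product of two patterns is the sum of the patterns which restrict to them on the
two sets of variables.

Identities, symmetries and the structure morphisms of a formed object all have
kernels which express a condition on a pattern. We define the corresponding
element of $\Int$ to be the sum of the patterns satisfying that condition.
\end{defn}

If $p\ne0$ in $k$ and $s\in k$, we write $\Int_s$ for the specialisation of $\Int$
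to $k$.

\begin{prop}\label{prop:int}
$\Int_s$ is a linear prop, and its object $1$ is a formed object with parameter
$s$. For each nondegenerate $V$ in the series there is a full tensor functor
$\ev_V\colon\Int_{s(V)}\to\Perm(V)$, sending a pattern to the indicator function
of the lists with that pattern. It is bijective on any given hom-space once
$\dim V$ is large.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:preserve}, whose proof does not use the present
statement, to the formed object $k^V$. It says that $\ev_V$ preserves all the
operations of Definition~\ref{def:int}. Fullness and eventual bijectivity follow
from the description of orbits above.

Now take rational coefficients. The maps $\ev_V$, with $s$ evaluated at $s(V)$,
are jointly injective on $\Int(m,n)$. Indeed, all patterns occur in large $V$, and
$s(V)$ takes infinitely many values. So an equation between expressions in the
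operations of Definition~\ref{def:int} holds over $R$ as soon as it holds in every
$\mathbb{Q}^V$. This applies to the axioms of a linear prop and to those of a
formed object. They then hold in every specialisation.
\end{proof}

Thus $\Int_s$ is the polynomial interpolation of the props $\Perm(V)$. Up to the
choice of parameter and completion under direct sums and summands, these are the
symplectic, unitary and orthogonal categories of~\cite{HS25}. We shall not need
this identification.

\section{Main theorem: a universal property for $\Int_s$}\label{sec:main}

\subsection{The main theorem}
The hypotheses for this section are as follows.

\begin{ass}\label{ass:main}
We are given
\begin{itemize}
\item a prime power $q=p^e$ and one of the series $\Sp$, $\Un$, $\Oev$, $\Ood$;
\item a field $k$ of characteristic different from $p$;
\item an element $s\in k$.
\end{itemize}
\end{ass}

\begin{thm}\label{thm:main}
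Under Assumption~\ref{ass:main}, let $X$ be a formed object with parameter $s$ in
a tensor category $\catD$. There is a unique tensor functor
\[
\Phi_X\colon\Int_s\longrightarrow\catD
\]
which sends the formed object $1$, with its structure, to $X$. Monoidal natural
isomorphisms $\Phi_X\cong\Phi_{X'}$ correspond bijectively to isomorphisms of
formed objects $X\cong X'$.
\end{thm}

The proof is in Appendix~\ref{app:main}; here is its outline. Each pattern defines
an idempotent function on $X$. The linear structure and~\eqref{eq:F} show that
these idempotents multiply and substitute as they do in $\Int_s$. What remains is
to sum one of them over its last variable $x$. After a Fourier expansion, any
number of conditions $b(v_i,x)=\beta_i$ turns into a combination of terms each
involving a \emph{single} product $b(y,x)$. Such a term is summed by~\eqref{eq:N},
or by completing the square and using~\eqref{eq:C}. This is why finitely many
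equations suffice, and also why we must divide by $p$.

\begin{rmk}
No value of $s$ is excluded. In particular $\Int_s$ need not have a semisimple
completion, and $s$ may be $0$. If $\catD$ is additive and idempotent complete,
then $\Phi_X$ extends to the corresponding completion of $\Int_s$, uniquely up to
isomorphism. Non-strict targets are handled by strictification.
\end{rmk}

\begin{cor}\label{cor:pres}
Under Assumption~\ref{ass:main}, the linear prop $\Int_s$ is finitely presented.
Its generators are $\nabla,\eta,\Delta,\varepsilon$, the linear structure, and the
functions $[b=c]$ for $c\in F$ and $[Q=c]$ for $c\in\Lambda$. Its equations are
those of Definition~\ref{def:formed}.
\end{cor}
\begin{proof}
There are finitely many generators and equations, and the linear prop they present
has the universal property of Theorem~\ref{thm:main}.
\end{proof}

\subsection{The case of an unspecified parameter}
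One may worry that other choices of the numbers $m_c$ give further categories.
They do not: the values in~\eqref{eq:table} are forced by the remaining axioms.

\begin{prop}\label{prop:forced}
Suppose that $p\ne0$ in $k$ and that $\mathrm{End}(\unit)=k$ in $\catD$. Let $X$
have the data of a formed object of kind $\Sp$, $\Un$ or $\Or$, and
satisfy~\eqref{eq:F} and~\eqref{eq:N} with $t=\sum_x1$. Then $X$ also
satisfies~\eqref{eq:C}, for some series of that kind and some $s\in k$.
\end{prop}
\begin{proof}
For $\Sp$ take $s=t$. Otherwise define $m_c=\sum_x[Q(x)=c]$. We use the characters
$\psi,\Psi$ and Lemmas~\ref{lem:subst} and~\ref{lem:gauss} of
Appendix~\ref{app:main}. These do not depend on the values of the $m_c$. Put
$\gamma_d=\sum_x\psi(dQ(x))$ for $d\in\Fq$. Rescaling $x$ gives
$\gamma_{\bar\lambda\lambda d}=\gamma_d$ for $\lambda\ne0$. Substituting $x+y$ for
$x$ gives
\[
\gamma_1\gamma_{-1}=\sum_{x,y}\psi\bigl(Q(x)-Q(y)\bigr)
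=\sum_x\psi(Q(x))\sum_y\Psi(b(x,y))=t .
\]
Suppose first that $\gamma_d$ has the same value $s$ for all $d\ne0$. This is
automatic for $\Un$, and for $\Or$ with $q$ even. Then $t=s^2$, and Fourier
inversion gives $m_c=(s^2-s)/q+\delta_{c,0}s$. Moreover $s=m_0-m_1$ lies in $k$.

It remains to treat $\Or$ with $q$ odd. Write a nonsquare of $\Fq$ as
$d=a^2+a'^2$. By Lemma~\ref{lem:subst}, a double sum is invariant under
elementary changes of variables, and hence under all of $\mathrm{GL}_2(\Fq)$. Since
\[
Q(ax+a'y)+Q(a'x-ay)=d\,\bigl(Q(x)+Q(y)\bigr),
\]
we obtain $\gamma_1^2=\gamma_d^2$. If $\gamma_d=\gamma_1$, we are in the previous
case. If not, then $\gamma_{d'}=\chi(d')\gamma_1$ for all $d'\neq0$, and
$t=\chi(-1)\gamma_1^2$. Let $g=\sum_{d'}\chi(d')\psi(d')$, so that
$g^2=\chi(-1)q$, and put $s=\chi(-1)\gamma_1g/q$. Then $t=qs^2$, and Fourier
inversion gives $m_c=s^2+\chi(c)s$. Again $s=m_1-m_0$ lies in $k$.
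\end{proof}

\subsection{The finite case}
We now return to a single group. Consider the function
\[
I_r(v_1,\dots,v_r)=\prod_{0\ne u\in F^r}\bigl(1-\delta(u\cdot v)\bigr),
\]
which says that $v_1,\dots,v_r$ are linearly independent.

\begin{thm}\label{thm:finite}
Let $V$ be a nondegenerate space of dimension $N$. Suppose that $p\neq0$ in $k$
and, in the orthogonal case, that $2\ne0$ in $k$. Then the morphisms killed by
$\ev_V$ form the tensor ideal generated by $I_{N+1}$. Hence $\Perm(V)$ is
presented by the axioms of a formed object with parameter $s(V)$, together with
the equation $I_{N+1}=0$.
\end{thm}

This is a second fundamental theorem of invariant theory for the permutation
action of a finite classical group. It parallels the theorem for symmetric groups,
where the ideal is also generated by one idempotent~\cite{BH}. In characteristic
zero every irreducible representation of the group occurs in $k^{V^N}$, since the
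group acts freely on the bases of $V$. The theorem then presents the whole
representation category, up to sums and summands. The proof is in
Appendix~\ref{app:finite}.

\section{Examples}\label{sec:examples}

\subsection{Symplectic Groups}
For $\Sp$ the function $Q$ is trivial, and~\eqref{eq:C} only says that $X$ has
dimension $s$. Formula~\eqref{eq:nu} becomes $\nu_\sigma=s/|W|$. The algebra
$\Int_s(1,1)$ has dimension $2q+2$: there is one pattern of rank $0$, there are
$q+1$ of rank $1$, and there are $q$ of rank $2$.

If $k$ contains the values of a nontrivial character $\psi$ of $\Fq$, let
$H\colon X\to X$ have kernel $\psi(b(y,x))$. The kernel of $H^2$ is
$\sum_y\psi(b(z-x,y))$. By Lemma~\ref{lem:gauss} and Remark~\ref{rmk:converse},
equation~\eqref{eq:N} is then equivalent to
\[
H^2=s\cdot\id .
\]
So the symplectic category is generated by a vector space of size $s$ with an
alternating form for which Fourier inversion holds.

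\subsection{Restriction Functors}
Inclusions between classical groups now interpolate without any comparison of
structure constants.

Take a unitary formed object. Restrict scalars to $\Fq$ and replace $b$ by
$T\,b$. The equations~\eqref{eq:F} for $\Or$ follow, and~\eqref{eq:C} is unchanged.
Equation~\eqref{eq:N} holds because $q$ elements of $\mathbb{F}_{q^2}$ have trace
$1$, and because~\eqref{eq:N} holds with any nonzero value in place of $1$ (see
Lemma~\ref{lem:gauss}). Theorem~\ref{thm:main} gives a tensor functor
\[
\Int^{\Oev}_s\longrightarrow\Int^{\Un}_s ,
\]
interpolating restriction along
$\mathrm{U}_n(\Fq)\subseteq\mathrm{O}^{\pm}_{2n}(\Fq)$.

Similarly, let $q$ be even. The function $b$ of an orthogonal formed object is
then alternating. Forgetting $Q$ gives a tensor functor
$\Int^{\Sp}_{s^2}\to\Int^{\Oev}_s$.

\subsection{Non-Example: Orthogonal Groups with Coefficients of Characteristic Two}
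The extra hypothesis in Theorem~\ref{thm:finite} is needed. Let $q$ be odd and let
$k$ have characteristic $2$. Let $V$ and $V'$ be the two orthogonal spaces of
dimension $N\ge1$. Their parameters differ by a sign, and so agree in $k$. Both
$\ev_V$ and $\ev_{V'}$ kill $I_{N+1}$. However, the pattern of a basis of $V'$ is
killed by $\ev_V$ and not by $\ev_{V'}$. So it does not lie in the ideal generated
by $I_{N+1}$.

\subsection{Non-Example: the Defining Characteristic}
At $s=0$ we have $t=m_c=0$, so every $n_\sigma(0)$ is an integer. Thus $\Int_0$ is
defined over $\Z$, and can be reduced to a field $k$ of characteristic $p$. This
is the natural limit of the props $\Perm(V)$ over $k$. Indeed $s(V)$ tends to $0$
$p$-adically as $\dim V$ grows, so for each $\sigma$ we have
\begin{equation}\label{eq:congruence}
n_\sigma(s(V))\equiv n_\sigma(0)\pmod p\qquad\text{whenever $\dim V$ is large.}
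\end{equation}
Corollary~\ref{cor:pres} fails for this category, whatever generators are chosen.

\begin{prop}\label{prop:charp}
If $k$ has characteristic $p$, then the linear prop $\Int_0$ over $k$ is not
finitely presented.
\end{prop}
\begin{proof}
Suppose that a finite presentation exists. Consider both sides of its equations,
together with expressions in its generators for the structure morphisms of the
object $1$. Evaluating these finitely many expressions involves only patterns of
bounded length.

For a nondegenerate $V$, send each pattern to its indicator function, with values
in $k$. By~\eqref{eq:congruence}, if $\dim V$ is large then this assignment
respects every operation used in those evaluations. Its values on the generators
therefore satisfy the equations. We obtain a tensor functor
$\Int_0\to\Perm(V)$ which sends the structure morphisms of $1$ to those of $k^V$.

Let $N=\dim V$. The equation
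\[
\sum_x I_N(v)\prod_{i=1}^N[b(v_i,x)=0]=\frac{t}{|F|^N}\,I_N(v)
\]
holds in every finite nondegenerate space. So it holds over $R$, by the proof of
Proposition~\ref{prop:int}. Its left side therefore vanishes in $\Int_0$ over
$\Z$, and hence over $k$. But in $V$ only the zero vector is orthogonal to a
basis, so there the left side equals $I_N\ne0$. This is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have presented the interpolation categories of the finite symplectic, unitary
and orthogonal groups, and shown that a finite presentation exists exactly when
the coefficient characteristic is not the defining one. Together
with~\cite{Del,EAH}, this gives a universal property for the symmetric groups and
for each family of finite classical groups.

Two extensions are left open. The first is to classical groups over finite rings
such as $\Z/p^r$. There the orbit of a list is no longer determined by its linear
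relations and its products, so patterns must carry more data. The second is to the
larger symplectic categories which contain the oscillator
representation~\cite{Kriz}. We have treated only the categories generated by
permutation representations.

\begin{thebibliography}{99}
\bibitem{Backens} M.~Backens. The ZX-calculus is complete for stabilizer quantum
mechanics. \emph{New J. Phys.} 16, 2014.
\bibitem{BH} G.~Benkart and T.~Halverson. Partition algebras $P_k(n)$ with $2k>n$
and the fundamental theorems of invariant theory for the symmetric group $S_n$.
\emph{J. London Math. Soc.} 99, 2019.
\bibitem{BSZ} F.~Bonchi, P.~Soboci\'nski and F.~Zanasi. Interacting Hopf algebras.
\emph{J. Pure Appl. Algebra} 221, 2017.
\bibitem{BCC} R.~I.~Booth, T.~Carette and C.~Comfort. Graphical symplectic
algebra. Preprint, 2024.
\bibitem{Del} P.~Deligne. La cat\'egorie des repr\'esentations du groupe
sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. In \emph{Algebraic
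Groups and Homogeneous Spaces}, Tata Inst. Fund. Res., 2007.
\bibitem{EAH} I.~Entova-Aizenbud and T.~Heidersdorf. Deligne categories and
representations of the finite general linear group, part 1: universal property.
Preprint, 2022.
\bibitem{GNW} D.~Gross, S.~Nezami and M.~Walter. Schur--Weyl duality for the
Clifford group with applications. \emph{Comm. Math. Phys.} 385, 2021.
\bibitem{HS22} N.~Harman and A.~Snowden. Oligomorphic groups and tensor
categories. Preprint, 2022.
\bibitem{HS25} N.~Harman and A.~Snowden. Classical interpolation categories.
Preprint, 2025.
\bibitem{Knop} F.~Knop. Tensor envelopes of regular categories. \emph{Adv. Math.}
214, 2007.
\bibitem{Kriz} S.~Kriz. Oscillator representations and semisimple pre-Tannakian
categories. Preprint.
\bibitem{LN} R.~Lidl and H.~Niederreiter. \emph{Finite Fields}. Second edition,
Cambridge University Press, 1997.
\bibitem{Taylor} D.~E.~Taylor. \emph{The Geometry of the Classical Groups}.
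Heldermann, 1992.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix a formed object $X$ with parameter $s$ in $\catD$. We first derive the rules
for changing variables. We then study the idempotents attached to patterns, and
finally compute their sums.

\begin{lem}\label{lem:subst}
Let $f$ be a function and let $\lambda\in F$ be nonzero.
\begin{enumerate}
\item For linear combinations $a,a'$ of variables,
$[a=a']f(a,v)=[a=a']f(a',v)$.
\item $[x=y]=\delta(x-y)$ and $\delta(\lambda x)=\delta(x)$.
\item $\sum_xf(\lambda x+y,v)=\sum_xf(x,v)$, if $x$ is not among $y,v$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is obtained by substituting into (S2). Note that the list $v$ may then
contain the variables of $a$ and $a'$.

For (2), part (1) gives $[x=y]\,\delta(x-y)=[x=y]\,[0=0]=[x=y]$. It also gives
\[
\delta(x-y)\,[x=y]=\delta(x-y)\,[(x-y)+y=y]=\delta(x-y)\,[y=y]=\delta(x-y).
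\]
So the two functions are equal. In the same way, $\delta(x)\delta(\lambda x)$
equals both $\delta(x)$ and $\delta(\lambda x)$, using $x=\lambda^{-1}(\lambda x)$.

For (3), we have $f(\lambda x+y,v)=\sum_z[z=\lambda x+y]f(z,v)$ by (1) and (S2).
By (2), $[z=\lambda x+y]=[x=\lambda^{-1}(z-y)]$. Now sum over $x$, exchange the two
sums, and use (S2) again.
\end{proof}

Call the idempotents
\[
\delta(u\cdot v),\qquad[b(u\cdot v,u'\cdot v)=c],\qquad[Q(u\cdot v)=c]
\qquad(u,u'\in F^n)
\]
the \emph{atomic conditions} in the variables $v=(v_1,\dots,v_n)$. Each is true or
false in a given $n$-pattern $\tau$. Define $[\tau]\in\Fun_n$ to be the product of
the atomic conditions true in $\tau$ and the complements of those false in $\tau$.

\begin{lem}\label{lem:patterns}
The $[\tau]$ are orthogonal idempotents with sum $1$. Every Boolean combination of
atomic conditions equals the sum of the $[\tau]$ over the patterns $\tau$ in which
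it is true.
\end{lem}
\begin{proof}
Distinct patterns differ on some atomic condition, which gives orthogonality.

Expand $1=\prod_e(e+(1-e))$, where $e$ runs over the atomic conditions, and let
$P$ be a nonzero term. For each $e$, the product $Pe$ is $P$ or $0$. So there are
unique values $b_0(u,u')$ and $Q_0(u)$ with
\[
P\,[b(u\cdot v,u'\cdot v)=b_0(u,u')]=P,\qquad P\,[Q(u\cdot v)=Q_0(u)]=P .
\]
Substitute into~\eqref{eq:F} and multiply by $P$. This shows that $(b_0,Q_0)$ is a
form on $F^n$.

Let $L=\{u\mid P\,\delta(u\cdot v)=P\}$, which contains $0$. For $u\in L$,
Lemma~\ref{lem:subst}(1) lets us replace $u\cdot v$ by $0$ in any function
multiplied by $P$. Hence $L$ is a subspace, and $b_0(u,-)=0$ and $Q_0(u)=0$ for
$u\in L$. So the form descends to $F^n/L$. With the images of the standard basis,
this quotient is a pattern $\tau$, and $P=[\tau]$. Thus the $[\tau]$ sum to $1$.

For the last claim, multiply the Boolean combination by $\sum_\tau[\tau]$.
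\end{proof}

The next two lemmas use characters. Let $k'$ be obtained from $k$ by adjoining a
primitive $p$-th root of unity. Tensoring all hom-spaces of $\catD$ with $k'$ is
injective, so any identity with coefficients in $k$ may be proved after this
extension. Choose a nontrivial additive character $\psi\colon\Fq\to k'^\times$.
Put $\Psi=\psi$ for $\Sp$, and $\Psi=\psi\circ T$ otherwise. In all cases $\Psi$
is a nontrivial additive character of $F$. For $d\in\Lambda$ put
\[
\gamma_d=\sum_x\psi(dQ(x))=\sum_{c\in\Lambda}m_c\,\psi(dc).
\]
Thus $\gamma_0=t$, and
\begin{equation}\label{eq:inversion}
\sum_{d\in\Lambda}\gamma_d\,\psi(-dc)=|\Lambda|\,m_c .
\end{equation}

\begin{lem}\label{lem:gauss}
Equation~\eqref{eq:N} holds with any nonzero $c\in F$ in place of $1$. Moreover,
for $d\in\Lambda$,
\[
\sum_x\psi(dQ(x))\,\Psi(b(y,x))=
\begin{cases}
t\,\delta(y)&\text{if }d=0,\\
\gamma_d\,\psi(-Q(y)/d)&\text{if }d\ne0.
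\end{cases}
\]
\end{lem}
\begin{proof}
We have $[b(y,x)=c]=[b(y,c^{-1}x)=1]$, so the first claim follows from
Lemma~\ref{lem:subst}(3). Since $\sum_{c\ne0}(\Psi(c)-1)=-|F|$, we get
\[
\sum_x\Psi(b(y,x))=t+\sum_{c\ne0}(\Psi(c)-1)\,\frac t{|F|}\,(1-\delta(y))
=t\,\delta(y).
\]
If $d\neq0$, then we are in the case $\Un$ or $\Or$, and~\eqref{eq:F} gives
\begin{equation}\label{eq:square}
d\,Q(x+y/d)=d\,Q(x)+Q(y)/d+T\,b(y,x).
\end{equation}
So the sum equals $\psi(-Q(y)/d)\sum_x\psi(dQ(x+y/d))$. By
Lemma~\ref{lem:subst}(3), the last sum is $\gamma_d$.
\end{proof}

\begin{rmk}\label{rmk:converse}
Conversely, the case $d=0$ implies~\eqref{eq:N}, given $\sum_x1=t$. Rescaling $y$
evaluates $\sum_x\Psi(\lambda\, b(y,x))$ for every $\lambda\neq0$, and one applies
Fourier inversion.
\end{rmk}

We come to the central computation.

\begin{lem}\label{lem:sum}
Let $\sigma$ be an $(n+1)$-pattern, and let $\tau$ be its restriction to the first
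$n$ entries. Then
\[
\sum_x[\sigma](v,x)=n_\sigma(s)\,[\tau](v).
\]
\end{lem}
\begin{proof}
Represent $\sigma$ by $(w_1,\dots,w_n,w)$, and let $W$ be the span of the $w_i$.

Suppose that $w=\sum_iu_iw_i$ lies in $W$. Then $\sigma$ is the only pattern which
restricts to $\tau$ and satisfies $x=u\cdot v$. By Lemma~\ref{lem:patterns},
$[\sigma]=[\tau]\,[x=u\cdot v]$. Its sum over $x$ is $[\tau]$, as required.

Now suppose that $w\notin W$. Choose a set $J$ of indices such that
$(w_i)_{i\in J}$ is a basis of $W$. For $y=\sum_{i\in J}u_iw_i\in W$, write
$\hat y=\sum_{i\in J}u_iv_i$ for the corresponding combination of variables. By
the definition of $[\tau]$,
\begin{equation}\label{eq:ontau}
[\tau]\,\delta(\hat y)=\delta_{y,0}\,[\tau],\qquad
[\tau]\,[Q(\hat y)=Q(y)]=[\tau].
\end{equation}
Put
\[
E(v,x)=[Q(x)=Q(w)]\prod_{i\in J}[b(v_i,x)=b(w_i,w)].
\]
Consider a pattern which restricts to $\tau$ and satisfies $E$. If its last entry
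lies outside $W$, then its form is determined, and the pattern is $\sigma$.
Otherwise its last entry is an element $y$ of the set $Z\subseteq W$ counted by
$z_\sigma$ in~\eqref{eq:nu}, and each $y\in Z$ gives one such pattern. By
Lemma~\ref{lem:patterns},
\[
[\tau]\,E=[\sigma]+\sum_{y\in Z}[\tau]\,[x=\hat y].
\]
The last term contributes $z_\sigma[\tau]$ when summed over $x$. So it suffices to
prove that $\sum_x[\tau]E=\nu_\sigma[\tau]$.

By orthogonality of characters and the semilinearity of $b$ in its first argument,
\[
E=\frac1{|W|\,|\Lambda|}\sum_{d\in\Lambda}\ \sum_{y\in W}
\psi(-dQ(w))\,\Psi(-b(y,w))\cdot\psi(dQ(x))\,\Psi(b(\hat y,x)).
\]
Multiply by $[\tau]$ and sum over $x$, using Lemma~\ref{lem:gauss} with $\hat y$
substituted for $y$. By~\eqref{eq:ontau}, the only surviving term with $d=0$ is
the one with $y=0$, and it contributes $t\,[\tau]$. A term with $d\ne0$
contributes $[\tau]$ times the scalar
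\[
\gamma_d\,\psi\bigl(-dQ(w)-T\,b(y,w)-Q(y)/d\bigr)
=\gamma_d\,\psi\bigl(-d\,Q(w+y/d)\bigr).
\]
The equality is~\eqref{eq:square}, applied in the space of $\sigma$. For fixed $d$,
the vector $y/d$ runs over $W$ as $y$ does. By~\eqref{eq:inversion}, the terms with
$d\ne0$ therefore add up to
\[
\sum_{y\in W}\ \sum_{d\ne0}\gamma_d\,\psi(-d\,Q(w+y))
=\sum_{y\in W}\bigl(|\Lambda|\,m_{Q(w+y)}-t\bigr).
\]
For $\Sp$ both sides are zero. Adding $t$ and dividing by $|W|\,|\Lambda|$ gives
$\nu_\sigma$.
\end{proof}

Define $\Phi_X$ on $\Int_s(m,n)$ to be the linear map sending a pattern $\tau$ to
the morphism $X^{\otimes m}\to X^{\otimes n}$ with kernel $[\tau]$.

\begin{prop}\label{prop:preserve}
The maps $\Phi_X$ preserve the composition, tensor product, identities, symmetries
and structure morphisms of Definition~\ref{def:int}.
\end{prop}
\begin{proof}
By~\eqref{eq:kernels} and Lemma~\ref{lem:patterns}, the kernel of
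$\Phi_X(\sigma)\circ\Phi_X(\tau)$ is
\[
\sum_y[\sigma](z,y)\,[\tau](y,x)=\sum_\rho\ \sum_y[\rho](z,x,y),
\]
where $\rho$ runs over the patterns restricting to $\sigma$ and $\tau$. Apply
Lemma~\ref{lem:sum} once for each entry of $y$. The result is
$\sum_\rho n^y_\rho\,[\rho|_{(z,x)}]$, which is the kernel of
$\Phi_X(\sigma\circ\tau)$.

The kernel of $\Phi_X(\sigma)\otimes\Phi_X(\tau)$ is $[\sigma][\tau]$, in disjoint
variables. Lemma~\ref{lem:patterns} identifies it with the kernel of
$\Phi_X(\sigma\otimes\tau)$.

The kernels of the remaining morphisms were listed in
Section~\ref{sec:functions}. By Lemma~\ref{lem:subst}(2) they are products of
atomic conditions, so Lemma~\ref{lem:patterns} applies to them as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Phi_X(n)=X^{\otimes n}$. By Proposition~\ref{prop:preserve}, this is a
tensor functor which sends the formed object $1$ to $X$.

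For uniqueness, apply the construction to the formed object $1$ of $\Int_s$
itself. The morphism with kernel $[\tau]$ is then the basis element $\tau$. Indeed,
the two have the same image under every $\ev_V$, so they agree by the proof of
Proposition~\ref{prop:int}. Now $[\tau]$ is built from the structure morphisms,
and a morphism is recovered from its kernel using the Frobenius structure. Hence
the structure morphisms generate $\Int_s$ as a linear prop, and a tensor functor
is determined by its values on them.

Finally, a monoidal natural isomorphism $\Phi_X\cong\Phi_{X'}$ is determined by
its component $\theta\colon X\to X'$. The family $\theta^{\otimes n}$ is natural if
and only if it commutes with the generators, that is, if and only if $\theta$ is
an isomorphism of formed objects.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

Put $s=s(V)$, so that $t=|V|$ is invertible in $k$. Call a pattern \emph{absent}
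if it does not occur in $V$. The indicator functions of the other patterns are
nonzero and have disjoint supports. So the morphisms killed by $\ev_V$ are spanned
by the absent patterns. We first show that an absent pattern can always be
enlarged with nonzero multiplicity.

\begin{lem}\label{lem:enlarge}
Let $\tau$ be an absent pattern whose space $W$ has dimension at most $N$. Then
$\tau$ has an extension $\sigma$ by one vector $w\notin W$ with $n_\sigma(s)\ne0$
in $k$.
\end{lem}
\begin{proof}
An extension of the form to $W\oplus Fw$ is given by an arbitrary semilinear
functional $\beta=b(-,w)$ on $W$ and an arbitrary value $c=Q(w)\in\Lambda$.

Suppose that $W$ is degenerate. Choose $\beta$ to be nonzero on the radical. Then
$\beta$ is not of the form $b(-,y)$ with $y\in W$, so $z_\sigma=0$ for every $c$.
As $c$ runs over $\Lambda$, so does $Q(w+y)$ for each fixed $y\in W$.
By~\eqref{eq:nu}, the sum of the $\nu_\sigma$ over all $c$ is therefore $t/|W|$.
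This is nonzero in $k$, so some $c$ works.

Suppose that $W$ is nondegenerate. If $\dim W<N$, then $W$ embeds in $V$, since
one can choose an orthogonal complement with the required dimension and sign. For
$\Sp$ and $\Un$ it also embeds if $\dim W=N$. As $\tau$ is absent, we must be in
the orthogonal case, with $\dim W=N$ and $W\not\cong V$.

Take $\beta=0$ and $c=1$. Only $y=0$ represents $\beta$, and $Q(0)\neq1$, so
$z_\sigma=0$. The sum $\sum_{y\in W}m_{1+Q(y)}$ counts the pairs
$(x,y)\in V\times W$ with $Q(x)-Q(y)=1$. This is a nondegenerate quadratic form of
dimension $2N$. By Witt cancellation it is not hyperbolic, because
$W\not\cong V$. Its parameter is thus $-q^N=-t$, and by~\eqref{eq:table} the count
is $(t^2+t)/q$. Since $|W|=t$, we find
\[
n_\sigma=\frac1t\left(\frac tq+\frac{t^2+t}q-\frac{t^2}q\right)=\frac2q ,
\]
which is nonzero by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
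Let $\mathcal J$ be the tensor ideal generated by $I_{N+1}$. Clearly $\ev_V$ kills
$\mathcal J$. A morphism lies in $\mathcal J$ if and only if its kernel does. The
functions in $\mathcal J$ are closed under substitution, summation, and
multiplication by arbitrary functions.

We show that $[\tau]\in\mathcal J$ for every absent $\tau$, by downward induction
on the dimension of its space $W$. If $\dim W>N$, then some $N+1$ entries of
$\tau$ are independent. So $[\tau]$ is a multiple of $I_{N+1}$ in the
corresponding variables. If $\dim W\le N$, take $\sigma$ as in
Lemma~\ref{lem:enlarge}. It is absent and its space has larger dimension, so
$[\sigma]\in\mathcal J$. By Lemma~\ref{lem:sum},
\[
[\tau]=n_\sigma(s)^{-1}\sum_x[\sigma]\in\mathcal J .
\]
Thus $\mathcal J$ consists of exactly the morphisms killed by $\ev_V$. Since
$\ev_V$ is full, $\Perm(V)$ is the quotient of $\Int_s$ by $\mathcal J$. The
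presentation now follows from Corollary~\ref{cor:pres}.
\end{proof}

\end{document}
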